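\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sa}{sa}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\sm}{\wedge}
\newcommand{\td}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[Gauge groups over even-dimensional spheres]
{Miller's splitting, Samelson products in $SU(n)$,\\ and gauge groups over even-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

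\begin{abstract}
The gauge groups of principal $SU(n)$-bundles over $S^{2m}$ are governed by the order of a
Samelson product $S^{2m-1}\sm SU(n)\to SU(n)$. A calculation of Bott from 1960 gives a lower
bound for this order. We prove, for all $n\geq m\geq 2$, that Bott's bound is exact at every
prime $p>m$, and that at the other primes it is off by a factor bounded in terms of $m$ alone.
This classifies the gauge groups at the primes $p>m$ in every rank. It also shows that the
number of homotopy types of $SU(n)$-gauge groups over a fixed finite suspension grows at most
polynomially in $n$. The argument at small primes rests on the fact that natural maps between
Stiefel manifolds annihilate the higher summands of Miller's splitting, up to bounded torsion.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is about the homotopy classification of unitary gauge groups over spheres, in
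arbitrary rank. For $2\leq m\leq n$, the principal $SU(n)$-bundles over $S^{2m}$ correspond to
the multiples $k\epsilon_m$ of a generator of $\pi_{2m-1}(SU(n))\cong\mZ$. The gauge group
$\Gc_k$ of the $k$-th bundle is the homotopy fiber of $k$ times the adjoint of the Samelson
product
\[ \td{\epsilon_m,1}\ :\ S^{2m-1}\sm SU(n)\ \longrightarrow\ SU(n)\ , \]
see \cite{gottlieb, lang}. We write $o(m,n)$ for the order of this product. We determine
$o(m,n)$ exactly away from $m!$, and integrally up to a factor that is bounded independently
of $n$.\medskip

The problem has mostly been approached one group at a time. Crabb and Sutherland
\cite{crabb-sutherland} proved that a fixed finite base and a fixed compact connected Lie group
give only finitely many homotopy types of gauge groups. Over $S^4$, Kono \cite{kono} treated
$SU(2)$, Hamanaka and Kono \cite{hk4} treated $SU(3)$, and Theriault \cite{theriault5} treated
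$SU(5)$. Cutler and Theriault \cite{cutler-theriault} classified the looped $SU(4)$-gauge
groups. They brought Miller's splitting into the subject, and asked whether it helps for
$n\geq 6$. Over $S^6$, the group $SU(3)$ is treated in \cite{hk6}.

The published classifications for families of groups require the rank to be small compared with
the prime. Theriault \cite{theriault-odd} classified the $p$-local types over $S^4$ for odd $p$
and $n\leq (p-1)^2+1$. Kishimoto, Kono and Tsutaya \cite{kkt} gave an explicit classification
over $S^{2m}$ for $m<p$ and $n\leq 2p-1$. In these ranges $\Sigma^2\mC P^{n-1}$ is a $p$-local
retract of $\Sigma SU(n)$, so the order can be calculated on $\Sigma\mC P^{n-1}$, compare
\cite[Section 2]{kishimoto-kono}. For a fixed prime this covers finitely many $n$.
Lower bounds are more accessible, see \cite{sutherland, hk4} and the recent paper of
Frankland and Hu \cite{frankland-hu}. The basic one comes from Bott's calculation \cite{bott}
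of the products $\td{\epsilon_m,\epsilon_j}$; it says that $o(m,n)$ is a multiple of
\[ \ell(m,n)\ =\ \lcm\left\{ \frac{(j+m-1)!}{(j-1)!\,(m-1)!}\ :\ n-m<j\leq n\right\}\ . \]

Our first result, proved as Theorem \ref{thm:exact}, removes the restriction on the rank.
We write $v_p$ for the $p$-adic valuation.\medskip

{\bf Theorem A.} {\em For all $2\leq m\leq n$ and every prime $p>m$,
\[ v_p(o(m,n))\ =\ v_p(\ell(m,n))\ =\ \max\{v_p(n+i)\ :\ |i|<m\}\ . \]}

The proof separates $m$ consecutive weights by an Adams operation. This is impossible for
$p\leq m$, and most of the paper is devoted to those primes. Theorems \ref{thm:bounded} and
\ref{thm:exact} together give:\medskip

{\bf Theorem B.} {\em For every $m\geq 2$ there is a positive integer $c_m$, with no prime
factor larger than $m$, such that
\[ \ell(m,n)\ \mid\ o(m,n)\ \mid\ c_m\cdot\ell(m,n) \]
for all $n\geq m$. In particular, $o(m,n)/n^{2m-1}$ lies between two positive constants that
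depend only on $m$.}\medskip

The method comes from Schwede's construction of a global Segal--Becker splitting
\cite{schwede}. There, an equivariant form of Miller's splitting \cite{miller} is used to
compare two maps out of the unitary group. The decisive step shows that the eigenspace map to
K-theory annihilates all summands beyond the first, which reduces the comparison to line
bundles. We use this principle unstably. The Samelson product comes from a map out of the
Stiefel manifold $U(n)/U(n-m)$, and tensoring with the Hopf line bundle gives a second such map.
Theorem \ref{thm:annihilate} shows that, after a stabilization, both annihilate the higher
Miller summands up to torsion of bounded order. Its proof uses the calculus of Weiss
\cite{weiss}, which Arone \cite{arone} related to Miller's splitting. The Stiefel manifold
splits after $m^2$ suspensions, however large $n$ is, so the return to unstable homotopy only
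costs another bounded factor.

The consequences for gauge groups are proved in Section \ref{sec:gauge}.\medskip

{\bf Theorem C.} {\em Let $2\leq m\leq n$, and let $p>m$ be a prime. The $SU(n)$-gauge groups
$\Gc_k$ and $\Gc_{k'}$ over $S^{2m}$ are $p$-locally homotopy equivalent if and only if
\[ v_p(\gcd(k,\ell(m,n)))\ =\ v_p(\gcd(k',\ell(m,n)))\ . \]
At a prime $p\leq m$, the number of $p$-local homotopy types lies between $1+v_p(\ell(m,n))$
and $1+v_p(c_m\ell(m,n))$.}\medskip

For example, over $S^6$ and at a prime $p\geq 5$ there are exactly
$1+v_p(n(n^2-1)(n^2-4))$ types. The last result makes the finiteness theorem of Crabb and
Sutherland quantitative for suspensions. It involves no localization.\medskip

{\bf Theorem D.} {\em Let $Y$ be a connected finite complex. The number of homotopy types of
gauge groups of principal $SU(n)$-bundles over $\Sigma Y$ is $O(n^D)$ as $n\to\infty$, where
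$D=\sum_{m\geq 2}(2m-1)\cdot\dim H^{2m-1}(Y;\mQ)$.}\medskip

We do not calculate $c_m$, so the exact classification at the primes $p\leq m$ is not settled
here. Some correction to Bott's bound is needed at these primes: $o(2,2)=12$, whereas
$\ell(2,2)=6$.\medskip

{\bf Conventions.}
For a space $X$ and a based space $Z$ we set $\pi_q(X;Z)=[S^q\sm X_+,Z]$. For $q\geq 2$ we
identify $\pi_{q+h}(X;Z)$ with the direct summand of $\pi_q(S^h\times X;Z)$ consisting of the
classes that vanish on $\ast\times X$. If a group $G$ acts on $Z$ by based maps, then every map
$g\colon X\to G$ induces an automorphism $y\mapsto g\cdot y$ of $\pi_q(X;Z)$. The letter $E$
denotes suspension.

We write $\bL(A,B)$ for the space of linear isometric embeddings between hermitian spaces, and
\[ W(a,b)\ =\ U(b)/U(a)\ =\ \bL(\mC^{b-a},\mC^b)\ . \]
The cohomology of $W(a,b)$ is exterior on the standard classes $x_k$ of degree $2k-1$, for
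$a<k\leq b$. The space is filtered by the subspaces $W(a,k)$, which have projections
$\pi\colon W(a,k)\to S^{2k-1}$. The connecting homomorphism
\[ \delta\ :\ \pi_q(X;W(a,b))\ \longrightarrow\ \pi_{q-1}(X;U(a)) \]
commutes with the action of maps $X\to U(a)$, by translation on the source and by conjugation
on the target. Localizations of gauge groups refer to their identity components.

\section{Joins and Bott maps}

This section describes two classical ways of shifting the generators $x_k$. The first is the
intrinsic join of James \cite[Chapter 2]{james}, which is responsible for the Samelson product.
The second is Lundell's unstable Bott map \cite{lundell}, which produces elements in the kernel
of $\delta$. We include proofs because we need the statements for arbitrary source spaces.

\begin{construction}[Joins]\label{con:join}
Let $r\leq t$, and let $e\colon S^{2t-1}\to\bL(\mC^r,\mC^t)$ be a map. The columns of $e$ are
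homotopic self-maps of $S^{2t-1}$; we write $\deg(e)$ for their degree. An $r$-frame $y$ in
$\mC^{a+r}$ gives an extension of $e$ over the cone on $S^{2t-1}$, namely
\[ (\tau,z)\ \longmapsto\ \cos(\tau)\, y+\sin(\tau)\, e(z)\ \in\
   \bL(\mC^r,\mC^{a+r}\oplus\mC^t)\ ,\qquad 0\leq\tau\leq\pi/2\ . \]
Given two maps $y,y'\colon X\to W(a,a+r)$, we glue the two cones and obtain a class
\[ s_e(y,y')\ \in\ \pi_{2t}(X;W(a+t,a+t+r))\ . \]
The basepoint is the value of $e$ at the basepoint of $S^{2t-1}$; it is fixed by $U(a+r)$.
For all maps $g\colon X\to U(a+r)$ we have
\begin{equation}\label{eq:cocycle}
 s_e(y,y'')=s_e(y,y')+s_e(y',y'')\qquad\text{and}\qquad s_e(gy,gy')=g\cdot s_e(y,y')\ .
\end{equation}
We abbreviate $s_e(y)=s_e(y,\ast)$. This operation is composition with a map from $W(a,a+r)$ to
$\Omega^{2t}W(a+t,a+t+r)$. So for $h\geq 1$ it gives homomorphisms
\[ s_e\ :\ \pi_h(X;W(a,a+r))\ \longrightarrow\ \pi_{h+2t}(X;W(a+t,a+t+r))\ . \]
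They commute with the action of maps $X\to U(a)$, and they satisfy
$s_e(\iota\circ z)=s_e(\iota)\circ E^{2t}z$ when $\iota$ is a map from a sphere.
\end{construction}

\begin{prop}[James]\label{prop:join}
If $y$ takes values in $W(a,k)$, then $s_e(y)$ comes from a class in $W(a+t,k+t)$ whose image
under $\pi$ is $\pm\deg(e)\cdot E^{2t}(\pi y)$.
\end{prop}
\begin{proof}
Write $y=(y_1,y_2)$, where $y_1$ is a $(k-a)$-frame in $\mC^k$ and $y_2$ is a constant frame
orthogonal to $\mC^k$. Split $e=(e_1,e_2)$ in the same way. For $0\leq u\leq 1$, the vectors
\[ \bigl(\cos(\tau)y_1+\sin(\tau)e_1,\ \ ((1-u)\cos(\tau)+u)\,y_2+(1-u)\sin(\tau)e_2\bigr) \]
are linearly independent. Orthonormalization thus deforms the join of $y$ and $e$ into the join
of $y_1$ and $e_1$, extended by $y_2$. After a permutation of coordinates, this lies in
$W(a+t,k+t)$. Its image under $\pi$ is the join of $\pi y$ with a column of $e$.
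\end{proof}

From now on we write $\mC^n=B\oplus A$, with $B=\mC^{n-m}$ and $A=\mC^m$. We let
\[ \rho\ :\ U(n)\ \longrightarrow\ V\ =\ W(n-m,n)\ =\ \bL(A,B\oplus A) \]
be the projection. We represent $\epsilon_m$ by a based map $\epsilon\colon S^{2m-1}\to SU(A)$;
by Bott periodicity it has degree $\pm(m-1)!$. The commutator
$(z,g)\mapsto\epsilon(z)g\epsilon(z)^{-1}g^{-1}$ and the join with $\epsilon$ define classes
\[ \sigma\ \in\ \pi_{2m-1}(U(n);U(n))\qquad\text{and}\qquad
   \theta=s_\epsilon(\mathrm{id}_V)\ \in\ \pi_{2m}(V;W(n,n+m))\ . \]
The class $\sigma$ has finite order because $U(n)$ is rationally homotopy commutative. This
order is a multiple of $o(m,n)$ because $SU(n)$ is a retract of $U(n)$. So it suffices to prove
upper bounds for $\sigma$. The next fact goes back to Bott \cite{bott} and Husseini
\cite{husseini}.

\begin{prop}\label{prop:commutator}
We have $\delta(\rho^*\theta)=\pm\sigma$.
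\end{prop}
\begin{proof}
Let $a=\epsilon(z)$. For $v\in A$ we write $v'$ for the corresponding vector in the second
summand of $\mC^n\oplus\mC^m$. The cone associated with $\rho(g)$ lifts to $U(n+m)$ by
\[ w\mapsto gw\ ,\qquad v\mapsto\sin(\tau)\,ga^{-1}v-\cos(\tau)\,v'\ ,\qquad
   v'\mapsto\cos(\tau)\,gv+\sin(\tau)\,(av)' \]
for $w\in B$ and $v\in A$. This is independent of $z$ at $\tau=0$, and it equals
$ga^{-1}\oplus a$ at $\tau=\pi/2$. We multiply the lift on the right by $g^{-1}$ to make it
based, and we use the case $g=1$ on the other cone. On the equator the two lifts differ by
$aga^{-1}g^{-1}$.
\end{proof}

\begin{construction}[Tensoring with the Hopf bundle]\label{con:tensor}
Let $H$ be the Hopf line bundle over $S^2$, trivialized at the basepoint. Let $j$ be an
isometric embedding of $H\otimes\mC^l$ into a trivial bundle with fiber $\mC^N$. We define
\[ \Phi\ :\ S^2\times U(l)\ \longrightarrow\ U(N)\ ,\qquad \Phi(w,g)\ =\ 1+j_w(g-1)j_w^*\ . \]
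In $K^{-1}(S^2\times U(l))$ this map represents $[H]$ times the tautological class. The
components of the odd Chern character are $\pm x_k/(k-1)!$, so
\begin{equation}\label{eq:ch}
 \Phi^*(x_{i+1})\ =\ 1\times x_{i+1}\ \pm\ i\cdot c_1(H)\times x_i\ .
\end{equation}
\end{construction}

\begin{prop}[Lundell]\label{prop:lundell}
For every $z\in\pi_h(X;U(l))$ with $h\geq 0$ there is a class $z'\in\pi_{h+2}(X;U(l+1))$ such
that $\pi z'=\pm l\cdot E^2(\pi z)$.
\end{prop}
\begin{proof}
The spaces $\bL(\mC^{l-1},\mC^l)$ and $S^3$ are $2$-connected. So we can take $N=l+1$ and choose
$j$ so that it is standard at the basepoint and maps $H\otimes\mC^{l-1}$ into $\mC^l$.
Then $j_w^*$ sends the last basis vector of $\mC^{l+1}$ into the last summand of
$H_w\otimes\mC^l$. Hence the last column of $\Phi(w,g)g^{-1}$ only depends on $w$ and $\pi(g)$.
So $\Phi(w,g)g^{-1}$ is a map $S^2\sm U(l)\to U(l+1)$ covering a map
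$S^2\sm S^{2l-1}\to S^{2l+1}$. The latter has degree $\pm l$ by \eqref{eq:ch}.
\end{proof}

\section{Natural maps and the higher Miller summands}

In this section we prove the annihilation result that plays the role of the one in
\cite[Section 3]{schwede}. We begin with the splitting maps in Crabb's form \cite{crabb}; see
also \cite{schwede-stiefel}. Two features matter to us: they are natural, and the number of
suspensions they need does not depend on $B$.

\begin{construction}[The splitting maps]\label{con:miller}
Let $B$ be any hermitian space, and let $\zeta\subset A$ be a subspace of dimension $k$.
We write $\sa(\zeta)$ and $\ad(\zeta)$ for the spaces of hermitian and skew-hermitian
endomorphisms of $\zeta$. Polar decomposition is an open embedding
\[ \sa(\zeta)\times\bL(\zeta,B\oplus\zeta)\ \longrightarrow\ \Hom(\zeta,B\oplus\zeta)
   \ =\ \sa(\zeta)\oplus\ad(\zeta)\oplus\Hom(\zeta,B)\ . \]
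We take its collapse map, suspend by the complement of $\sa(\zeta)$ in $\sa(A)$, and extend
isometric embeddings by the identity on $\zeta^\perp$. As $\zeta$ varies, this gives a map
\[ t_k\ :\ S^{\sa(A)}\sm Gr_k(A)^{\ad(\zeta)\oplus\Hom(\zeta,B)}\ \longrightarrow\
   S^{\sa(A)}\sm\bL(A,B\oplus A)_+\ . \]
Miller's theorem \cite{miller, crabb} says that the sum of $t_0,\dots,t_m$ is a homology
isomorphism. So $S^q\sm V_+$ is the wedge of the $q$-fold suspensions of these Thom spaces for
$q\geq m^2$, and the inclusions are double suspensions for $q\geq m^2+2$. The Thom space for
$k=0$ is $S^0$. For $k=1$ and $B=\mC^{n-m}$ it has one cell in each dimension $2i-1$ with
$n-m<i\leq n$. We call the summands with $k\geq 2$ the {\em higher summands}.

The maps $t_k$ are natural for isometries of $A$ and isometric embeddings of $B$, so they can be
formed in families. Let $H$ be a hermitian line bundle over a finite complex $Y$. We write
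$\Vc(B)$ for the total space of the bundle over $Y$ with fibers
$\bL(H_y\otimes A,\,B\oplus(H_y\otimes A))$. There are canonical identifications
$\sa(H_y\otimes A)=\sa(A)$ and $Gr_k(H_y\otimes A)=Gr_k(A)$. So we obtain maps
\[ t_k\ :\ S^{\sa(A)}\sm (Y\times Gr_k(A))^{\ad(\zeta)\oplus\Hom(H\otimes\zeta,B)}\
   \longrightarrow\ S^{\sa(A)}\sm\Vc(B)_+ \]
that are natural in $B$.
\end{construction}

\begin{theorem}\label{thm:annihilate}
Let $l>r$ and $q\geq m^2+2$. Set $F(B)=\bL(\mC^r,B\oplus\mC^l)$, based at a frame in $\mC^l$.
Let $f_B\colon S^q\sm\Vc(B)_+\to F(B)$ be based maps that are natural for isometric embeddings
of $B$. Then there is a positive integer that annihilates the homotopy class of $f_B\circ t_k$
for all $k\geq 2$ and all $B$.
\end{theorem}
\begin{proof}
We use the following facts from the unitary version of Weiss's calculus, see
\cite[Sections 2 and 5]{weiss} and \cite{taggart}. A continuous functor $G$ from hermitian
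spaces to based spaces has derivatives $G^{(k)}$, with $G^{(0)}=G$. The space $G^{(k)}(0)$ is
the space of natural based maps $S^{\mC^k\otimes B}\to G(B)$. There are natural homotopy fiber
sequences
\[ G^{(k+1)}(B)\ \longrightarrow\ G^{(k)}(B)\ \longrightarrow\ \Omega^{2k}G^{(k)}(B\oplus\mC)\ . \]
Finally, the functor $B\mapsto\Omega^\infty\Sigma^\infty(S^i\sm S^B)$ is polynomial of degree
at most one, so its second and higher derivatives are weakly contractible.

By induction on $k$, the fiber sequences have three consequences. Derivatives preserve objectwise
homotopy fiber sequences. They preserve finite generation of the homotopy groups in degrees at
least $2$. And they preserve rational isomorphisms on these groups.

Forgetting one vector at a time presents $F$ as a finite tower of fibrations whose fibers are
functors $B\mapsto S^{2i-1}\sm S^B$ with $i\geq 2$. These take values in odd-dimensional
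spheres, so their stabilization maps are rational equivalences. Hence $\pi_h(F^{(k)}(0))$ is
finite for all $h\geq 2$ and $k\geq 2$.

Now let $N_k$ be the space of natural based maps from the Thom space
$(Y\times Gr_k(A))^{\ad(\zeta)\oplus\Hom(H\otimes\zeta,B)}$ to $F(B)$. The bundles are trivial
over each cell of $Y\times Gr_k(A)$. So the cells present $N_k$ as a finite tower of fibrations
whose fibers are iterated loop spaces of $F^{(k)}(0)$. Thus $\pi_q(N_k)$ is finite for
$k\geq 2$. The maps $f_B\circ t_k$ define one element of this group, and evaluation at $B$ is a
homomorphism.
\end{proof}

\section{Coordinates on Stiefel manifolds}\label{sec:coordinates}

The aim of this section is to treat a Stiefel manifold of at most $m+1$ vectors as a product of
spheres, up to controlled torsion. We fix $m$ and a prime $p$, and we complete all target spaces
at $p$. This does not change the $p$-part of the order of $\sigma$.

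We call a nonzero integer {\em bounded} if its $p$-adic valuation has a bound that only depends
on $m$ and $p$. An element of an abelian group is {\em negligible} if a bounded integer
annihilates it, and $x\doteq y$ means that $x-y$ is negligible. The relation $\doteq$ is
preserved by all homomorphisms, and bounded factors can be cancelled from it.

We use three classical facts, in which $Y$ is any based finite complex.
\begin{enumerate}[(F1)]
\item Suppose that $p$ is odd or that $\lambda\equiv 0,1$ modulo $4$. Then a self-map of
  $S^{2k-1}$ of degree $\lambda$ induces multiplication by $\lambda$ on $[\Sigma^2Y,S^{2k-1}]$.
\item The kernel of $E^2\colon[\Sigma^4Y,S^{2k-1}]\to[\Sigma^6Y,S^{2k+1}]$ is annihilated by a
  power of $p$ that is independent of $k$ and $Y$.
\item For $\lambda$ prime to $p$, the $p$-complete spaces $BU(a)$ have self-maps $\psi$ that are
  compatible up to homotopy with each other and with the Adams operation $\psi^\lambda$ on $BU$.
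\end{enumerate}
For odd $p$, (F1) holds because the sphere is an H-space. For $p=2$ it follows from Hilton's
distributivity formula, see \cite{cohen}. Fact (F2) is the space level form of the theorems of
James and Toda on the double suspension, see \cite{cohen, cmn, neisendorfer}. Fact (F3) is due to
Sullivan \cite{sullivan}.

\begin{construction}
Let $a\geq 3m$ and $a<k\leq a+m+1$. The group $\pi_{2k-2}(W(a,k-1))$ and the torsion subgroup of
$\pi_{2k-1}(W(a,k))$ are built from subquotients of the stable stems in dimensions $1,\dots,2m$.
So their orders are bounded. Hence there is a bounded integer $d$, divisible by $4$ and
independent of $a$ and $k$, and there are classes
\[ \iota_k\ \in\ \pi_{2k-1}(W(a,k)) \]
such that $\pi\iota_k$ has degree $d$, and such that $\iota_k$ is divisible by the exponent of the
torsion subgroup. We use the same notation in $W(a,b)$ for $k\leq b\leq\infty$, which has the same
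homotopy group in this degree. We set $c=d^{m+1}$.
\end{construction}

\begin{prop}\label{prop:coordinates}
Let $a\geq 3m$ and $a<b\leq a+m+1$. Every $y\in[\Sigma^2Y,W(a,b)]$ satisfies
\[ c\cdot y\ =\ {\sum}_{a<k\leq b}\ \iota_k\circ\kappa_k(y) \]
for classes $\kappa_k(y)\in[\Sigma^2Y,S^{2k-1}]$ that are unique up to negligible elements.
\end{prop}
\begin{proof}
By (F1), the class $d y-\iota_b\circ\pi y$ projects to zero, so it comes from $W(a,b-1)$.
Existence follows by induction on $b$.

Now suppose that $\sum\iota_k\circ y_k=0$. Applying $\pi$ gives $d y_b=0$. So
$\sum_{k<b}\iota_k\circ d y_k$ lies in the image of the connecting homomorphism
$[\Sigma^3Y,S^{2b-1}]\to[\Sigma^2Y,W(a,b-1)]$. This image is annihilated by $d$, because
$d x=\pi(\iota_b\circ x)$. Induction shows that all $y_k$ are negligible.
\end{proof}

By uniqueness, the coordinates $\kappa_k$ are additive and natural in $Y$, up to negligible
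elements. If $y$ comes from $W(a,k)$, then
\begin{equation}\label{eq:triangular}
 d\cdot\kappa_k(y)\ \doteq\ c\cdot\pi y\ ,\qquad\text{and}\qquad \kappa_l(y)\ \doteq\ 0
 \quad\text{for $l>k$.}
\end{equation}

\begin{prop}\label{prop:graded}
Let $y\in\pi_h(X;W(a,b))$, with $h\geq 2$ and with $a,b$ as above.
\begin{enumerate}[\em (i)]
\item If $\delta(y)\doteq 0$, then $\delta(\iota_k\circ\kappa_k(y))\doteq 0$ for all $k$.
\item Let $e$ be as in Construction \ref{con:join}, with $r=b-a$. Then
  \[ s_e(\iota_k)\doteq\pm\deg(e)\cdot\iota_{k+t}\qquad\text{and}\qquad
     \kappa_{k+t}(s_e(y))\doteq\pm\deg(e)\cdot E^{2t}\kappa_k(y)\ . \]
\end{enumerate}
\end{prop}
\begin{proof}
(i) The homomorphism $\delta$ is adjoint to composition with the map
$\gamma\colon W(a,\infty)\to BU(a)$, the homotopy fiber of $BU(a)\to BU$. We take $\lambda=1+4p$
in (F3). Then $\psi$ induces a self-map of $W(a,\infty)$, which multiplies
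$\pi_{2k-1}(W(a,\infty))\otimes\mQ\cong\pi_{2k}(BU)\otimes\mQ$ by $\lambda^k$. By the
divisibility of $\iota_k$, it sends $\iota_k$ to $\lambda^k\iota_k$. With (F1) this gives
\begin{equation}\label{eq:weight}
 \psi_*(\delta(\iota_k\circ z))\ =\ \lambda^k\cdot\delta(\iota_k\circ z)
\end{equation}
for all $z$. We apply $\prod_{l\ne k}(\psi_*-\lambda^l)$ to $\delta(c y)$, where $a<l\leq b$.
The result is $\delta(\iota_k\circ\kappa_k(y))$ times the bounded integer
$\prod_{l\ne k}(\lambda^k-\lambda^l)$.

(ii) By Proposition \ref{prop:join}, the two sides of the first relation have the same degree.
So their difference is torsion, and hence negligible. The second relation follows by applying
$s_e$ to the formula of Proposition \ref{prop:coordinates}, because precomposition with a
suspension is additive.
\end{proof}

\section{The order at an arbitrary prime}

We now compare the join with the Bott map and deduce the bound needed for Theorem B. We keep the
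conventions of Section \ref{sec:coordinates}. Since $\sigma$ has finite order, we may disregard
finitely many values of $n$, and we assume that $n\geq 4m$. We set $X=U(n)$ and write
$g\colon X\to U(n)$ for the identity. The index $i$ always satisfies $n-m<i\leq n$.

\begin{construction}[Two classes on the Stiefel manifold]
Set $t=m^2$. We consider three manifolds of $(m+1)$-frames,
\begin{gather*}
 V'=W(n-m+1,n+2)\ ,\qquad W=W(n,n+m+1)\ ,\\
 \widehat W=W(n+t,n+t+m+1)\ .
\end{gather*}
We choose maps from $S^{2t-1}$ to $\bL(\mC^{m+1},\mC^t)$ and from $S^{2t+2m-3}$ to
$\bL(\mC^{m+1},\mC^{t+m-1})$ of the same nonzero degree $d'$. These choices do not involve $n$.
They give join operations
\[ s\colon\pi_h(-;W)\to\pi_{h+2t}(-;\widehat W)\qquad\text{and}\qquad
   s'\colon\pi_h(-;V')\to\pi_{h+2t+2m-2}(-;\widehat W)\ . \]
We regard $\theta$ as a class with values in $W$. Our first class is
$s(\theta)\in\pi_{2t+2m}(V;\widehat W)$.

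For the second class we set $B'=B\oplus\mC$ and $A'=A\oplus\mC$, so that
$V'=\bL(A',B'\oplus A')$; we write $o$ for its basepoint. We choose isometric embeddings
$H\otimes B\to B'$ and $H\otimes A\to A'$ over $S^2$ that are standard at the basepoint. The
second choice is made independently of $n$. Construction \ref{con:tensor}, applied to their sum,
gives a map $\Phi\colon S^2\times U(n)\to U(n+2)$ with $\Phi(\ast,g)=g$. It takes $S^2\times U(B)$
into $U(B')$, so there is a map
\[ \varphi\ :\ S^2\times V\ \longrightarrow\ V'\qquad\text{with}\qquad
   \varphi(w,\rho(g))=\Phi(w,g)\,o\ . \]
Let $\varphi_0(w,f)=\varphi(\ast,f)$. Our second class is
\[ \alpha\ =\ s'(\varphi,\varphi_0)\ =\ s'(\varphi)-s'(\varphi_0)\ \in\
   \pi_{2t+2m}(V;\widehat W)\ . \]
In both joins we order the coordinates so that $U(n)$ acts on the first $n$ of them. The two
basepoints of $\widehat W$ then lie in the simply connected space of $U(n)$-fixed frames. So we
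can identify them compatibly with the action of $g$.
\end{construction}

\begin{prop}\label{prop:compare}
For every $i$ we have
\[ (m-1)!\cdot\kappa_{i+m+t}(\alpha)\ \doteq\ \pm\, i\cdot\kappa_{i+m+t}(s(\theta))\ . \]
\end{prop}
\begin{proof}
We check the relation on each summand of Miller's splitting of $S^{2t+2m}\sm V_+$.

The formulas for the joins represent $s(\theta)$ by a map
$S^{2t}\sm(S^{2m}\times V)_+\to\widehat W$ that is natural in $B$. Theorem \ref{thm:annihilate},
for the trivial line bundle over $S^{2m}$, shows that $s(\theta)$ is negligible on the higher
summands.

For $\alpha$ we use the Hopf bundle over $S^2$. The map $\varphi$ factors as
\[ S^2\times V\ \longrightarrow\ \Vc(B')\ \longrightarrow\ \bL(A',B'\oplus A')\ . \]
The first map tensors a frame with $H_w$ and applies the embedding $H_w\otimes B\to B'$. By the
naturality in Construction \ref{con:miller}, its composite with $t_k$ factors through the map
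$t_k$ for $\Vc(B')$. The second map extends a frame by the identity on the complement of
$H_w\otimes A$ in $A'$. This map and the join $s'$ are natural in $B'$, and involve no other
dependence on $n$. So by Theorem \ref{thm:annihilate}, the class $s'(\varphi)$ is negligible on
the higher summands, and hence so is its component $\alpha$. By naturality of the coordinates,
both sides of our relation are negligible there.

It remains to treat the summands for $k\leq 1$. The group of homotopy classes from these to
$S^{2(i+m+t)-1}$ has rank one, and its torsion is built from the stable stems in dimensions at
most $2m-2$. So a class is negligible if it vanishes in cohomology. By Proposition
\ref{prop:join}, the class $s(\theta)$ pulls $x_{i+m+t}$ back to $\pm d'(m-1)!$ times the
suspension of $x_i$. By the same proposition and \eqref{eq:ch}, the corresponding number for
$\alpha$ is $\pm d' i$. The degrees of the coordinates are these numbers times $c/d$. So the two
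sides have the same degree, for the right choice of sign.
\end{proof}

The map $(w,g)\mapsto g^{-1}\Phi(w,g)$ defines a class in $\pi_2(X;U(n+2))$. We write
$u\in\pi_2(X;V')$ for its image, so that $\delta(u)=0$. Formula \eqref{eq:cocycle} gives
\begin{equation}\label{eq:twist}
 \rho^*\alpha\ =\ s'(\Phi o,\,g o)\ =\ g\cdot s'(u)\ .
\end{equation}

{\bf Warning.} The factor $g$ in \eqref{eq:twist} cannot simply be dropped, and we have no bound
on the order of the automorphism it induces. We will only use that it preserves the filtration
of $W$ and the kernel of $\delta$.\medskip

The space $\bL(\mC^n,\mC^{n+2})$ is $4$-connected. So the embedding that defines $\Phi$ can be
deformed, relative to the basepoint, into one with image in $B'\oplus A=\mC^{n+1}$. Hence $u$
comes from $W(n-m+1,n+1)$, and we can write
\[ c\cdot u\ =\ {\sum}_i\ \iota_{i+1}\circ z_i\ ,\qquad z_i\in\pi_2(X;S^{2i+1})\ . \]
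We set
\[ w_i\ =\ \pm\,\iota_{i+m}\circ E^{2m-2}z_i\ \in\ \pi_{2m}(X;W)\qquad\text{and}\qquad
   w={\sum}_i\, w_i\ . \]
By Proposition \ref{prop:graded} (ii), the signs can be chosen so that
\begin{equation}\label{eq:w}
 s(w)\ \doteq\ c\cdot s'(u)\ .
\end{equation}

\begin{prop}\label{prop:w}
For every $i$, the class $(i+1)\cdots(i+m-1)\cdot\delta(w_i)$ is negligible.
\end{prop}
\begin{proof}
Since $\delta(u)=0$, Proposition \ref{prop:graded} (i) shows that $\delta(\iota_{i+1}\circ z_i)$
is negligible. So a bounded multiple of $\iota_{i+1}\circ z_i$, regarded as a class in
$W(n-m+1,i+1)$, lifts to $U(i+1)$. Hence there is a bounded integer $c_1$ and a class in
$\pi_2(X;U(i+1))$ whose image under $\pi$ is $c_1z_i$.

We apply Proposition \ref{prop:lundell} a total of $m-1$ times. This gives a class in
$\pi_{2m}(X;U(i+m))$ whose image under $\pi$ is
\[ \pm\, c_1\cdot(i+1)\cdots(i+m-1)\cdot E^{2m-2}z_i\ . \]
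Its image in $W(n,i+m)$ is annihilated by $\delta$. The claim follows from
\eqref{eq:triangular} and Proposition \ref{prop:graded} (i), with $k=i+m$.
\end{proof}

\begin{theorem}\label{thm:bounded}
The class $\prod_{|h|<m}(n+h)\cdot\sigma$ is negligible. Consequently
$v_p(o(m,n))-v_p(\ell(m,n))$ has an upper bound that depends only on $m$ and $p$.
\end{theorem}
\begin{proof}
The join $s$ commutes with the action of $g$. So \eqref{eq:twist} and \eqref{eq:w} give
$c\cdot\rho^*\alpha\doteq s(g\cdot w)$. We take the coordinate $\kappa_{i+m+t}$ and apply
Propositions \ref{prop:compare} and \ref{prop:graded} (ii). After cancelling $d'$, this gives
\[ c\cdot i\cdot E^{2t}\kappa_{i+m}(\rho^*\theta)\ \doteq\
   \pm(m-1)!\cdot E^{2t}\kappa_{i+m}(g\cdot w)\ . \]
Since $t$ only depends on $m$, fact (F2) lets us remove the suspensions:
\begin{equation}\label{eq:main}
 c\cdot i\cdot\kappa_{i+m}(\rho^*\theta)\ \doteq\ \pm(m-1)!\cdot\kappa_{i+m}(g\cdot w)\ .
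\end{equation}

The group $U(n)$ preserves the subspaces $W(n,k)$ of $W$. So for $j<i$, the class $g\cdot w_j$
comes from $W(n,i+m-1)$. By \eqref{eq:triangular} we may thus replace $w$ in \eqref{eq:main} by
$w_{\geq i}=\sum_{j\geq i}w_j$.

Let $N_i=(i+1)\cdots(n+m-1)$. Proposition \ref{prop:w} shows that $\delta(N_iw_{\geq i})$ is
negligible. Hence so is $\delta(N_i\,g\cdot w_{\geq i})=g\cdot\delta(N_iw_{\geq i})$.
Now Proposition \ref{prop:graded} (i) and \eqref{eq:main} yield
\[ i\cdot N_i\cdot\delta(\iota_{i+m}\circ\kappa_{i+m}(\rho^*\theta))\ \doteq\ 0\ . \]
Every $iN_i$ divides $\prod_{|h|<m}(n+h)$. The remaining coordinate
$\kappa_{n+m+1}(\rho^*\theta)$ is negligible because $\theta$ comes from $W(n,n+m)$. We sum over
$i$ and use Proposition \ref{prop:commutator} to obtain the first claim.

At most one of the integers $n+h$ is divisible by a power of $p$ that exceeds $2m-2$. Each of
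them divides $(m-1)!\cdot\ell(m,n)$. This proves the second claim.
\end{proof}

\section{The order at primes larger than $m$}

The bounded factors of the previous section need not be units at large primes, because of (F2).
In this section we avoid suspensions and decompose the source $U(n)$ instead. The use of Bott
maps to bound $o(2,n)$ in low rank is due to Theriault \cite{theriault-odd}.

We first record the lower bound. Bott \cite[Theorem 1]{bott} proved that the product
$\td{\epsilon_m,\epsilon_j}$ has order $(j+m-1)!/((j-1)!\,(m-1)!)$ in the homotopy of $U(j+m-1)$.
For $n-m<j\leq n$ and $j\geq 2$, it is the image of the same product in $SU(n)$. The value $j=1$
only occurs for $m=n$, and then its contribution to $\ell(m,n)$ divides that of $j=2$. So
\begin{equation}\label{eq:bott}
 \ell(m,n)\ \mid\ \lcm\{o_j : 2\leq j\leq n\}\ \mid\ o(m,n)\ ,
\end{equation}
where $o_j$ is the order of $\td{\epsilon_m,\epsilon_j}$ in $\pi_{2j+2m-2}(SU(n))$.

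Now let $p>m$. We complete all spaces at $p$, and we choose an integer $\lambda$ that is a
primitive root modulo $p$. We also write $\psi$ for the loop maps $U(a)\to U(a)$ provided by (F3).
They multiply $x_l$ and $\epsilon_l$ by $\lambda^l$.

\begin{construction}\label{con:retraction}
Let $n-m<j\leq n$. We use the mod $p$ decomposition of Mimura, Nishida and Toda \cite{mnt} to
construct a self-map $r_j$ of $U(n)$ that factors through $U(j)$. In mod $p$ cohomology it will
fix $x_l$ for $l\equiv j$ modulo $p-1$, and annihilate the other generators.

For a residue class $\nu$ modulo $p-1$, we compose the self-maps $x\mapsto\psi(x)x^{-\lambda^l}$
of $U(a)$ for all $0\leq l<p-1$ with $l\not\equiv\nu$. Let $T_\nu(a)$ be the completed telescope
of the composite. Its mod $p$ cohomology is the exterior algebra on the $x_l$ with $l\leq a$ and
$l\equiv\nu$. So $U(a)\to\prod_\nu T_\nu(a)$ is an equivalence. Since $n-j<p-1$, the map
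$T_j(j)\to T_j(n)$ is also an equivalence. We define $r_j$ as the composite
\[ U(n)\ \longrightarrow\ T_j(n)\ \simeq\ T_j(j)\ \longrightarrow\ U(j)\ \longrightarrow\ U(n)\ . \]
\end{construction}

\begin{theorem}\label{thm:exact}
For all $2\leq m\leq n$ and all primes $p>m$ we have $v_p(o(m,n))=v_p(\ell(m,n))$.
\end{theorem}
\begin{proof}
The homotopy of an odd sphere has no $p$-torsion in stems below $2p-3$, and $2m-2<2p-3$. So for
$n<k\leq n+m$, the group $\pi_{2k-1}(W(n,k))$ is free on a class $\iota_k$ such that $\pi\iota_k$
has degree one. The maps $\iota_l$ for $l\leq k$ thus identify $\pi_{2m}(X;W(n,k))$ with the
direct sum of the groups $\pi_{2m}(X;S^{2l-1})$. We again take $X=U(n)$, and we set
\[ P_k\ =\ \delta(\iota_k\circ\pi_{2m}(X;S^{2k-1}))\ \subset\ \pi_{2m-1}(X;U(n))\ . \]
As in \eqref{eq:weight}, $\psi_*$ acts on $P_k$ by $\lambda^k$. These $m$ numbers are distinct
modulo $p$, so the sum of the $P_k$ is direct. Conjugation by any $f\in[X,U(n)]$ preserves the
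subgroups $\bigoplus_{l\leq k}P_l$. It thus induces an action on the subquotient $P_k$, which we
denote by $f\ast x$. Since $\psi$ is a loop map, we have
$\psi_*(f\cdot x)=(\psi f)\cdot\psi_*(x)$. Taking components in $P_k$ gives
\begin{equation}\label{eq:same}
 (\psi f)\ast x\ =\ f\ast x\ .
\end{equation}

By Proposition \ref{prop:commutator}, the class $f^*\sigma$ lies in the sum of the $P_k$. We
write $\sigma_k(f)$ for its components. The relation $\psi_*(f^*\sigma)=\lambda^m(\psi f)^*\sigma$
shows that
\begin{equation}\label{eq:sourceweight}
 \sigma_{j+m}(\psi f)\ =\ \lambda^j\cdot\sigma_{j+m}(f)\ .
\end{equation}

Let $\ell_j$ be the least common multiple of the numbers $i(i+1)\cdots(i+m-1)$ for
$j\leq i\leq n$. We prove that $\ell_j\cdot\sigma_{j+m}=0$, by descending induction on $j$ in the
range $n-m<j\leq n$. Write $\chi=\ell_j\cdot\sigma_{j+m}$.

Suppose first that $f$ factors through $U(j)$. Propositions \ref{prop:join} and
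\ref{prop:commutator} give
\[ \sigma_{j+m}(f)\ =\ \pm(m-1)!\cdot\delta(\iota_{j+m}\circ E^{2m}(\pi f))\ . \]
By Proposition \ref{prop:lundell}, some class in $\pi_{2m}(X;U(j+m))$ projects to
$\pm j\cdots(j+m-1)\cdot E^{2m}(\pi f)$. Its image in $W(n,j+m)$ is annihilated by $\delta$.
Taking the component in $P_{j+m}$ shows that $\chi(f)=0$. In particular, $\chi(r_j)=0$.

Commutators satisfy $(ff')^*\sigma=f^*\sigma+f\cdot(f')^*\sigma$, where $ff'$ is the pointwise
product. By the inductive hypothesis, $\ell_j$ annihilates the components above $j+m$. So
\[ \chi(ff')\ =\ \chi(f)+f\ast\chi(f')\ . \]
Let $g$ be the identity of $U(n)$, and set $h=(\psi g)g^{-1}$. Then $h$ acts trivially on
$P_{j+m}$ by \eqref{eq:same}, and so $\chi(h)=(\lambda^j-1)\chi(g)$ by \eqref{eq:sourceweight}.

If $\lambda^j\equiv 1$ modulo $p$, we set $f=h$. Otherwise we set $f=h^\mu g$, where
$\mu(\lambda^j-1)+1\equiv 0$ modulo $p$. In both cases $\chi(f)$ is a multiple of $p\cdot\chi(g)$.
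In both cases $f$ multiplies $x_l$ by a unit times $\lambda^l-\lambda^j$ modulo $p$. So the
pointwise product $fr_j$ multiplies every $x_l$ by a unit modulo $p$, and it is a
self-equivalence of $U(n)$. Therefore $\chi(fr_j)=(fr_j)^*\chi(g)$ has the same finite order as
$\chi(g)$. But $\chi(fr_j)=\chi(f)$ is a multiple of $p\cdot\chi(g)$. Hence $\chi(g)=0$, and
$\chi=0$ by naturality.

We have shown that $\ell_{n-m+1}=(m-1)!\cdot\ell(m,n)$ annihilates $\sigma$ at $p$.
Together with \eqref{eq:bott}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
For $p>m$, at most one of $m$ consecutive integers is divisible by $p$. So $v_p(\ell(m,n))$ is the
maximum stated in Theorem A. The divisibility in Theorem B follows from \eqref{eq:bott}, from
Theorem \ref{thm:exact}, and from Theorem \ref{thm:bounded} at the finitely many primes $p\leq m$.
The number $\ell(m,n)$ divides $\prod_{|h|<m}(n+h)$. The quotient has no prime factor $p\geq 2m$,
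and its other valuations are bounded by the last paragraph of the proof of Theorem
\ref{thm:bounded}. This gives the rate of growth.
\end{proof}

\begin{rk}[Symplectic groups]
Let $1\leq m\leq n$ and $p>2m$. Then the order of the analogous product
$S^{4m-1}\sm Sp(n)\to Sp(n)$ has $p$-adic valuation
\[ \max\{v_p(2n+i)\ :\ 2-2m\leq i\leq 2m-1\}\ . \]
Indeed, the inclusion $f\colon Sp(n)\to U(2n)$ has a $p$-local left inverse \cite{harris}, so we
may calculate in $U(2n)$, with $(2m,2n)$ in place of $(m,n)$. The lower bound is Bott's, for even
$j$. Complex conjugation fixes $f$ and $\epsilon_{2m}$ up to homotopy, and it acts on $P_k$ by
$(-1)^k$. So $\sigma_k(f)=0$ for odd $k$. The other components are annihilated by
$\ell_{2n-2m+2}$, by the proof above.
\end{rk}

\section{Gauge groups}\label{sec:gauge}

It remains to translate the orders into statements about gauge groups. The argument for
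Theorem C is the standard one, compare \cite{sutherland, theriault-sp}. We write $G=SU(n)$, and
$\partial\colon G\to\Omega^{2m-1}_0G$ for the adjoint of $\td{\epsilon_m,1}$.

\begin{proof}[Proof of Theorem C]
Let $p$ be any prime. Suppose that $\gcd(k,o(m,n))$ and $\gcd(k',o(m,n))$ have the same $p$-part.
Then $p$-locally $k'\partial=\mu k\partial$ for an integer $\mu$ prime to $p$. The $\mu$-th power
map of $\Omega_0^{2m-1}G$ is a $p$-local equivalence. So the homotopy fibers $\Gc_k$ and
$\Gc_{k'}$ are $p$-locally equivalent.

Conversely, for $2\leq j\leq n$ there is an exact sequence
\[ \mZ\cong\pi_{2j-1}(G)\ \xrightarrow{\ k\partial_*\ }\ \pi_{2j+2m-2}(G)\ \longrightarrow\
   \pi_{2j-2}(\Gc_k)\ \longrightarrow\ \pi_{2j-2}(G)=0\ . \]
The second group is finite, and the image of the first map has order $o_j/\gcd(k,o_j)$. So the
$p$-local homotopy type of $\Gc_k$ determines the $p$-part of $\gcd(k,o_j)$ for all $j$. By
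\eqref{eq:bott}, it determines the $p$-part of $\gcd(k,\ell(m,n))$. Theorems A and B now give
both claims.
\end{proof}

\begin{proof}[Proof of Theorem D]
For $2n>\dim(Y)$, the bundles are classified by the finitely generated abelian group
$[Y,G]=[Y,SU]$. Odd spheres are rational Eilenberg--MacLane spaces. So for each $m\geq 2$ there
are maps $h_{m,a}\colon Y\to S^{2m-1}$ that give a basis of $H^{2m-1}(Y;\mQ)$. The classes
$\epsilon_m\circ h_{m,a}$ generate a subgroup of $[Y,G]$ whose index is finite and independent
of $n$.

Conjugation defines a homomorphism $[Y,G]\to[Y,\Aut(G)]$, where $\Aut(G)$ is the monoid of based
self-equivalences of the space $G$. It annihilates $o(m,n)\cdot\epsilon_m\circ h_{m,a}$, because
$\td{o(m,n)\epsilon_m,1}=0$. By Theorem B, its image thus has $O(n^D)$ elements. Two bundles with
the same image have fiber homotopy equivalent adjoint bundles. The gauge group is the space of
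sections of the adjoint bundle, so their gauge groups are homotopy equivalent.
\end{proof}

\end{document}
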